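\documentclass[reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,mathtools,mathrsfs}
\usepackage{lmodern}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=2.1cm]{geometry}
\usepackage{cite}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\diag}{diag}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\Omeps}{\Omega_\eps}
\newcommand{\Ystar}{Y^*}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,d}
\newcommand{\weakto}{\rightharpoonup}
\newcommand{\Ahom}{A^{\rm hom}}
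\newcommand{\hhom}{h^{\rm hom}}
\newcommand{\uin}{u^{\rm in}}
\begin{document}
\title[Degenerate Robin homogenization by stability]{A stability proof of homogenization for degenerate parabolic equations with nonlinear Robin reactions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of a theorem of Douanla, Kenne Bogning and Tetsadjio on
periodic homogenization in a perforated domain with vanishing storage,
degenerate diffusion and a monotone Robin reaction. The hypotheses and the
conclusions are unchanged. We compare the microscopic solution with the
first-order expansion of an arbitrary smooth function. A stationary argument
shows that the residual of this expansion is asymptotically no larger than the
residual of the smooth function in the homogenized equation. Monotonicity and
density then give the strong convergence of the states, the gradient corrector
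and the uniform-in-time limits together. Neither compactness in time nor
two-scale compactness is used.

\vspace{1.5ex}
\noindent\textbf{2020 Mathematics Subject Classification.} 35B27, 35K20, 35K57, 35K65.

\noindent\textbf{Key words and phrases.} Periodic homogenization, perforated domain, elliptic--parabolic equation, degenerate weights, Robin reaction, stability and consistency.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

A solute diffusing through a porous medium may react on the walls of the pores,
may be stored in only part of the material, and may move arbitrarily slowly
near some points. Douanla, Kenne Bogning and Tetsadjio \cite{DKT} recently
homogenized a periodic model with these three features. They first extract a
limit by compactness, then identify it, and finally strengthen the convergence
by comparing energies. We show that all their conclusions follow from one
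stability estimate, and that neither degeneracy needs a compactness theory of
its own.

\subsection{The model}

Fix $N\geq2$ and $T>0$, and put $Y=(0,1)^N$. The geometry is that of \cite{DKT}.

\noindent\textbf{(H$_1$).}\enspace
$\Om$ is a bounded Lipschitz domain of $\R^N$. The hole $\mathcal O\Subset Y$ is
a nonempty open set with Lipschitz boundary $S$, and its complement
$\Ystar=Y\setminus\overline{\mathcal O}$ is connected.

\medskip
For $0<\eps<1$, let $I_\eps=\{k\in\mathbb Z^N:\eps(k+\overline Y)\subset\Om\}$
index the complete cells, and let
\[
 \Omeps=\Om\setminus\bigcup_{k\in I_\eps}\eps(k+\overline{\mathcal O}),\qquad
 S_\eps=\bigcup_{k\in I_\eps}\eps(k+S),\qquad
 \Sigma_\eps=\Om\setminus\bigcup_{k\in I_\eps}\eps(k+\overline Y).
\]
The strip $\Sigma_\eps$ has no holes and lies within distance $\sqrt N\eps$ of
$\partial\Om$. We write $Q=\Om\times(0,T)$, $\chi_\eps$ for the indicator of
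$\Omeps$, $\nu_\eps$ for the outer normal of $\Omeps$, $D$ for the spatial
gradient, and $a^\eps(x)=a(x/\eps)$ for any $Y$-periodic $a$. The problem is
\begin{equation}
 \left\{
 \begin{aligned}
  \partial_t(b^\eps u_\eps)-\Div(A^\eps Du_\eps)&=f&&\text{in }\Omeps\times(0,T),\\
  A^\eps Du_\eps\cdot\nu_\eps+\eps h(x/\eps,u_\eps)&=0&&\text{on }S_\eps\times(0,T),\\
  u_\eps&=0&&\text{on }\partial\Om\times(0,T),\\
  b^\eps u_\eps(0)&=b^\eps\uin&&\text{in }\Omeps.
 \end{aligned}\right.
 \label{eq:micro}
\end{equation}

\subsection{Related work}

\emph{Surface reactions.}
That reactions of order $\eps$ on periodic walls become volume terms is known
from \cite{HornungJager,ConcaDiazTimofte}; see \cite{CioranescuDonatoZaki} for
nonlinear Robin conditions treated by unfolding. Our use of cell averages is
borrowed from the unfolding approach to error estimates \cite{Griso}.

\emph{Degenerate storage and diffusion.}
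Equations $(\mathcal Bu)'+\mathcal Au=F$ with a non-injective $\mathcal B$ have
a classical existence theory \cite{DiBenedettoShowalter,Showalter}. Zhikov and
Pastukhova \cite{ZhikovPastukhova} homogenized elliptic equations with
degenerate weights. Paronetto \cite{Paronetto} allowed both degeneracies, in
domains without holes and under Muckenhoupt conditions. The closest works are
\cite{DKT} and its companion \cite{DKTSignorini} on Signorini problems. We know
of no proof of Theorem~\ref{thm:A} other than the one in \cite{DKT}.

\emph{Correctors and residuals.}
Correctors for the heat equation were obtained in
\cite{BrahimFrancfortMurat} and, with holes, in \cite{DonatoNabil}. Estimating
the residual of a two-scale expansion is a standard route to convergence
\cite{BLP} and to rates; see \cite{GengShen} for parabolic systems and
\cite{Chakrabortty} for a nonlinear system in a perforated domain. The
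principle that stability and consistency imply convergence is that of Lax and
Richtmyer \cite{LaxRichtmyer}. Our consistency estimate uses Tartar's
oscillating test functions \cite{MuratTartar}.

\subsection{Standing hypotheses}

The subscript $\#$ indicates $Y$-periodic functions. The remaining assumptions
of \cite{DKT} are as follows.

\noindent\textbf{(H$_2$).}\enspace
$A=\diag(w_1,\ldots,w_N)$, where $0\leq w_i\in L^\infty_\#(Y)$ and
$w_i^{-s}\in L^1(Y)$ for some $s\in[N,\infty)$. We put $q=2s/(s+1)$, so that
$2N/(N+1)\leq q<2$.

\noindent\textbf{(H$_3$).}\enspace
$0\leq b\in L^\infty_\#(Y)$ and $\overline b:=\int_{\Ystar}b\dd y>0$.

\noindent\textbf{(H$_4$).}\enspace
$h:S\times\R\to\R$ is measurable in $y$ and extended periodically. For a.e.\ $y$,
the function $h(y,\cdot)$ vanishes at $0$, is nondecreasing, and is Lipschitz
with a constant independent of $y$.

\noindent\textbf{(H$_5$).}\enspace
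$f\in L^2(Q)$ and $\uin\in L^2(\Om)$.

\medskip
These hypotheses are in force throughout. We set $\theta=|\Ystar|$ and
$\hhom(r)=\int_Sh(y,r)\dd\sigma_y$; the function $\hhom$ is Lipschitz and
nondecreasing, and $\hhom(0)=0$.

\subsection{Main result and new ingredients}

The following is \cite[Theorem~A]{DKT}, with the energy and corrector
statements written out as in \cite[Theorem~6.2]{DKT}. The extension $P_\eps$
is defined in Section~\ref{sec:setting}, and the matrices $\Ahom$ and
$\mathscr C(y)$ in \eqref{eq:matrices}. Let
$W=L^2(0,T;H^1_0(\Om))\cap H^1(0,T;H^{-1}(\Om))$.

\begin{maintheorem}\label{thm:A}
Assume $(H_1)$--$(H_5)$. For each $0<\eps<1$, problem \eqref{eq:micro} has
exactly one solution $u_\eps$ in the sense of \eqref{eq:weak-micro}, and this
solution has a representative $U_\eps\in C([0,T];L^2(\Omeps,b^\eps dx))$. The
matrix $\Ahom$ is symmetric and positive definite, and exactly one $u_0\in W$
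satisfies
\begin{equation}
 \overline b\,\partial_tu_0-\Div(\Ahom Du_0)+\hhom(u_0)=\theta f\ \text{ in }Q,
 \qquad u_0(0)=\uin.
 \label{eq:hom}
\end{equation}
As $\eps\to0$, the whole family has the following properties.
\begin{enumerate}
\item[(i)] $P_\eps u_\eps\to u_0$ in $L^2(Q)$, and
$\displaystyle\sup_{0\leq t\leq T}\int_{\Omeps}b^\eps|U_\eps(t)-u_0(t)|^2\dd x\to0$.
\item[(ii)] Uniformly in $t\in[0,T]$,
\begin{align}
 \int_{\Omeps}b^\eps|U_\eps(t)|^2&\to\overline b\int_\Om|u_0(t)|^2,
 \label{eq:stored}\\
 \int_0^t\!\!\int_{\Omeps}A^\eps Du_\eps\cdot Du_\eps
 &\to\int_0^t\!\!\int_\Om\Ahom Du_0\cdot Du_0,\label{eq:dissipated}\\
 \eps\int_0^t\!\!\int_{S_\eps}h(x/\eps,u_\eps)u_\eps
 &\to\int_0^t\!\!\int_\Om\hhom(u_0)u_0.\label{eq:surface-dissipated}
\end{align}
\item[(iii)] The weighted gradients $g_\eps=\chi_\eps(A^\eps)^{1/2}Du_\eps$
converge strongly two-scale in $L^2(Q)^N$ to $G=\mathscr C(y)Du_0(x,t)$. If
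$v_\ell\in C_c^\infty(Q)$ and $v_\ell\to u_0$ in $L^2(0,T;H^1_0(\Om))$, then
\begin{equation}
 \lim_{\ell\to\infty}\lim_{\eps\to0}\|g_\eps-\mathscr C^\eps Dv_\ell\|_{L^2(Q)}=0,
 \label{eq:corrector}
\end{equation}
and the norm tends to zero along some choice $\ell=\ell(\eps)\to\infty$.
\end{enumerate}
\end{maintheorem}

Only the proof is new. For a smooth $v$ with compact support in space, let
$v_\eps$ be its first-order expansion. The proof has three ingredients.
\begin{enumerate}
\item \emph{Stability} (Proposition~\ref{prop:evolution}). By monotonicity,
$u_\eps-v_\eps$ is controlled by the initial error and the residual of
$v_\eps$. This uses the stored energy only through its sign, so the zeros of
$b$ are harmless.
\item \emph{Consistency} (Proposition~\ref{prop:consistency}). At each fixed
time, the residual of $v_\eps$ is asymptotically bounded by the $H^{-1}$ norm
of the residual of $v$ in \eqref{eq:hom}. The obstacle is that microscopic
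test functions are bounded only in $W^{1,q}$ with $q<2$. The integration by
parts that produces $\Ahom$ also shows that their limits lie in $H^1_0$
(Lemma~\ref{lem:limit}).
\item \emph{Density.} Letting $v\to u_0$ in $W$ makes both errors small. The
estimate is already in the norms of (i)--(iii), so nothing has to be
strengthened afterwards.
\end{enumerate}
This replaces the cell-detection inequality, the time-translation estimates,
Simon's criterion, the two-scale structure theorem with its closed-range
argument, and the terminal-mass duality of \cite{DKT}. We keep the spaces and
the extension operator of that paper, but use none of its results.

\subsection{Organization of the paper}

Section~\ref{sec:setting} contains the estimates on cells, and
Section~\ref{sec:micro} solvability and stability. Section~\ref{sec:cell}
introduces the effective problem and proves consistency.
Section~\ref{sec:convergence} deduces the convergence statements.

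\section{Functional framework and cell averages}\label{sec:setting}

Constants $C$ never depend on $\eps$. We use two textbook facts. First, since
$q\geq2N/(N+1)$, on a bounded Lipschitz domain $W^{1,q}$ embeds compactly into
$L^2$, and its trace is bounded into $L^2$ of the boundary
\cite{AdamsFournier}. Second, periodic functions have the mean value property
\cite[Theorem~2.6]{CioranescuDonato}:
\begin{equation}
 a^\eps\weakto\int_Ya\dd y\quad\text{in }L^p(\Om)
 \qquad\text{for }a\in L^p_\#(Y),\ 1\leq p\leq\infty,
 \label{eq:mean}
\end{equation}
weakly-$*$ if $p=\infty$. Since $|\Sigma_\eps|\to0$, it follows that
\begin{equation}
 \chi_\eps\weakto^*\theta,\qquad\chi_\eps b^\eps\weakto^*\overline b
 \qquad\text{in }L^\infty(\Om).
 \label{eq:material-mean}
\end{equation}

\subsection{Weighted spaces}

For functions on $\Omeps$, write
\[
 \nabla_\eps z=\chi_\eps(A^\eps)^{1/2}Dz,\qquad
 \|z\|_\eps=\|\nabla_\eps z\|_{L^2(\Om)},\qquad
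 |z|_\eps^2=\int_{\Omeps}b^\eps z^2\dd x,\qquad
 \|z\|_{S_\eps}^2=\eps\int_{S_\eps}z^2\dd\sigma.
\]
As $q/(2-q)=s$ and $\int_\Om(w_i^\eps)^{-s}\leq C$, H\"older's inequality gives
\begin{equation}
 \|D\zeta\|_{L^q(\Ystar)}\leq C\|A^{1/2}D\zeta\|_{L^2(\Ystar)},\qquad
 \|Dz\|_{L^q(\Omeps)}\leq C\|z\|_\eps.
 \label{eq:holder}
\end{equation}
Hence the functions $z\in W^{1,q}(\Omeps)$ with $\|z\|_\eps<\infty$ form a
separable Hilbert space for the norm
$(\|z\|_{L^2(\Omeps)}^2+\|z\|_\eps^2)^{1/2}$. The energy space $V_\eps$ consists
of the elements of the closure of $C^\infty(\overline{\Omeps})$ whose trace on
$\partial\Om$ is zero.

Similarly, $\mathcal V_\omega$ is the completion, for
$\|A^{1/2}D\zeta\|_{L^2(\Ystar)}$, of the restrictions to $\Ystar$ of functions
$\zeta\in C^\infty_\#(Y)$ with $\int_{\Ystar}\zeta=0$. By \eqref{eq:holder} and
the Poincar\'e--Wirtinger inequality, it is continuously embedded in
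$W^{1,q}(\Ystar)\subset L^2(\Ystar)$.

\subsection{Extension and the surface term}

Fix a bounded linear extension operator $E:W^{1,q}(\Ystar)\to W^{1,q}(Y)$ with
$E1=1$. One obtains it from any extension operator by first subtracting the
mean and then adding it back \cite{CioranescuSaintJeanPaulin}. For
$z\in V_\eps$ and $k\in I_\eps$, put $z_k(y)=z(\eps(k+y))$ and let
$\overline{z_k}$ be its mean over $\Ystar$. Define
\[
 P_\eps z(\eps(k+y))=Ez_k(y),\qquad M_\eps z(\eps(k+y))=\overline{z_k}
 \qquad(y\in Y),
\]
and $P_\eps z=M_\eps z=z$ on $\Sigma_\eps$. The holes stay away from the faces
of the cells and from $\partial\Om$, so $P_\eps z\in W^{1,q}_0(\Om)$.

\begin{lemma}\label{lem:cells}
For all $z,\tilde z\in V_\eps$,
\begin{gather}
 \|P_\eps z\|_{W^{1,q}(\Om)}+\|P_\eps z\|_{L^2(\Om)}+\|z\|_{S_\eps}\leq C\|z\|_\eps,
 \label{eq:bounds}\\
 \|P_\eps z-M_\eps z\|_{L^2(\Om)}+\|z-M_\eps z\|_{S_\eps}\leq C\eps\|z\|_\eps,
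 \label{eq:oscillation}\\
 \Bigl|\eps\int_{S_\eps}h(x/\eps,\tilde z)z\dd\sigma
 -\int_{\Om\setminus\Sigma_\eps}\hhom(P_\eps\tilde z)P_\eps z\dd x\Bigr|
 \leq C\eps\|\tilde z\|_\eps\|z\|_\eps.
 \label{eq:surface}
\end{gather}
\end{lemma}

\begin{proof}
Since $Ez_k-\overline{z_k}=E(z_k-\overline{z_k})$, the Sobolev, trace and
Poincar\'e--Wirtinger inequalities give
\[
 \|DEz_k\|_{L^q(Y)}+\|Ez_k-\overline{z_k}\|_{L^2(Y)}
 +\|z_k-\overline{z_k}\|_{L^2(S)}\leq C\|Dz_k\|_{L^q(\Ystar)}.
\]
Rescaling the bound on the first term and summing its $q$th powers, we get
$\|DP_\eps z\|_{L^q(\Om)}\leq C\|Dz\|_{L^q(\Omeps)}\leq C\|z\|_\eps$. The
Poincar\'e and Sobolev inequalities in $W^{1,q}_0(\Om)$ then bound the first two
terms of \eqref{eq:bounds}. For the other two terms of the cell inequality,
apply \eqref{eq:holder} on $\Ystar$, square, multiply by $\eps^N$ and sum over
$k$. This is \eqref{eq:oscillation}.

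The functions $M_\eps z$ and $M_\eps\tilde z$ are constant on each complete
cell. Therefore
\[
 \|M_\eps z\|_{S_\eps}^2=|S|\int_{\Om\setminus\Sigma_\eps}|M_\eps z|^2,\qquad
 \eps\int_{S_\eps}h(x/\eps,M_\eps\tilde z)M_\eps z
 =\int_{\Om\setminus\Sigma_\eps}\hhom(M_\eps\tilde z)M_\eps z.
\]
The first identity and \eqref{eq:oscillation} complete the proof of
\eqref{eq:bounds}. In the second, remove $M_\eps$ on the left and replace it by
$P_\eps$ on the right. By $(H_4)$, \eqref{eq:bounds} and \eqref{eq:oscillation},
each change costs at most $C\eps\|\tilde z\|_\eps\|z\|_\eps$.
\end{proof}

By \eqref{eq:bounds}, $\|\cdot\|_\eps$ is an equivalent Hilbert norm on
$V_\eps$, and we use it from now on.

\section{The microscopic problem and stability}\label{sec:micro}

One abstract statement covers both \eqref{eq:micro} and \eqref{eq:hom}. It is a
special case of the theory in \cite[Section~III.6]{Showalter}. We include a
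direct proof, by diagonalization and Zarantonello's contraction argument
\cite{Zarantonello}.

\begin{proposition}\label{prop:evolution}
Let $(V,\|\cdot\|)$ and $(H,|\cdot|)$ be separable real Hilbert spaces, let
$J:V\to H$ be linear and compact with dense range, and put
$\mathcal B=J^*J:V\to V'$. Let $\mathcal A:V\to V'$ be Lipschitz, with
$\langle\mathcal Au-\mathcal Av,u-v\rangle\geq\|u-v\|^2$. For
$F\in L^2(0,T;V')$ and $\mu\in H$, there is exactly one $u\in L^2(0,T;V)$ with
\begin{equation}
 \mathcal Bu\in H^1(0,T;V'),\qquad(\mathcal Bu)'+\mathcal Au=F,\qquad
 (\mathcal Bu)(0)=J^*\mu.
 \label{eq:abstract}
\end{equation}
The function $Ju$ has a representative $U\in C([0,T];H)$, and $U(0)=\mu$. If
$\tilde u$ is the solution with data $\tilde F,\tilde\mu$, then for all
$t\in[0,T]$,
\begin{equation}
 |U(t)-\tilde U(t)|^2+\int_0^t\|u-\tilde u\|^2
 \leq|\mu-\tilde\mu|^2+\int_0^t\|F-\tilde F\|_{V'}^2.
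 \label{eq:stability}
\end{equation}
\end{proposition}

\begin{proof}
Identify $V'$ with $V$. The compact nonnegative operator $\mathcal B$ has an
orthonormal eigenbasis $(\varphi_n)$ with eigenvalues $\lambda_n\geq0$. The
vectors $J\varphi_n$ are orthogonal, and $|J\varphi_n|^2=\lambda_n$. A subscript
$n$ will denote a coordinate in this basis.

\emph{Stability.} Suppose that $u\in L^2(0,T;V)$ and
$\mathcal Bu\in H^1(0,T;V)$. Then $\lambda_nu_n\in H^1(0,T)$ and
$(\lambda_nu_n^2)'=2(\lambda_nu_n)'u_n$. By Cauchy--Schwarz,
$\sum_n\|\lambda_nu_n^2\|_{W^{1,1}(0,T)}<\infty$. The orthogonal series
$U=\sum_nu_nJ\varphi_n$ therefore converges in $C([0,T];H)$, and $|U|^2$ is
absolutely continuous with
\[
 \tfrac12(|U|^2)'=\langle(\mathcal Bu)',u\rangle.
\]
Since $\mathcal Bu=J^*U$ and $J^*$ is injective, the initial condition in
\eqref{eq:abstract} means $U(0)=\mu$. Apply the identity to $u-\tilde u$.
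Monotonicity and Young's inequality give \eqref{eq:stability}, and with it
uniqueness.

\emph{Existence.} Let $L>1$ be a Lipschitz constant of $\mathcal A$, and let
$\tau=L^{-2}$. Given $K\in L^2(0,T;V)$, solve
$\tau\lambda_np_n'+p_n=K_n$ with $\lambda_np_n(0)=(\mu,J\varphi_n)$; if
$\lambda_n=0$, this just says $p_n=K_n$. Multiplying by $p_n$, summing and using
Bessel's inequality, we find
\[
 \int_0^T\|p\|^2\leq\int_0^T\|K\|^2+\tau|\mu|^2.
\]
Thus $p=\mathcal SK$ lies in $L^2(0,T;V)$ and satisfies
$\tau(\mathcal Bp)'+p=K$ and $(\mathcal Bp)(0)=J^*\mu$. The same bound with
$\mu=0$ shows that $\mathcal S$ is $1$-Lipschitz. On expanding the square, one
sees that $\mathrm{Id}-\tau\mathcal A$ has Lipschitz constant at most
$(1-2\tau+\tau^2L^2)^{1/2}=(1-L^{-2})^{1/2}$. Hence
$u\mapsto\mathcal S(u-\tau\mathcal Au+\tau F)$ is a contraction of
$L^2(0,T;V)$. Its fixed point solves \eqref{eq:abstract}.
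\end{proof}

For $u,z\in V_\eps$ and $g\in L^2(\Om)$, define
\[
 \langle\mathcal A_\eps u,z\rangle=\int_\Om\nabla_\eps u\cdot\nabla_\eps z
 +\eps\int_{S_\eps}h(x/\eps,u)z,\qquad
 \langle\mathcal B_\eps u,z\rangle=\int_{\Omeps}b^\eps uz,\qquad
 \langle\chi_\eps g,z\rangle=\int_{\Omeps}gz.
\]
As in \cite{DKT}, a solution of \eqref{eq:micro} is a function
$u_\eps\in L^2(0,T;V_\eps)$ such that
\begin{equation}
 \mathcal B_\eps u_\eps\in H^1(0,T;V_\eps'),\qquad
 (\mathcal B_\eps u_\eps)'+\mathcal A_\eps u_\eps=\chi_\eps f,\qquad
 (\mathcal B_\eps u_\eps)(0)=\chi_\eps b^\eps\uin.
 \label{eq:weak-micro}
\end{equation}
This is \eqref{eq:abstract} with $V=V_\eps$, $H=L^2(\Omeps,b^\eps dx)$, the
natural map $J$, and $\mu=\uin$. The map $J$ is compact by \eqref{eq:bounds},
and has dense range because $C_c^\infty(\Omeps)\subset V_\eps$. By $(H_4)$ and
\eqref{eq:bounds}, $\mathcal A_\eps$ is Lipschitz uniformly in $\eps$, satisfies
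the monotonicity inequality, and vanishes at $0$. So $u_\eps$ exists, is
unique, and has a continuous representative $U_\eps$. Taking $\tilde u=0$ in
\eqref{eq:stability} gives
\begin{equation}
 \|u_\eps\|_{L^2(0,T;V_\eps)}\leq C.
 \label{eq:apriori}
\end{equation}

\section{The cell problem and consistency}\label{sec:cell}

\subsection{The effective problem}

By the Riesz theorem, for $j=1,\ldots,N$ there is a unique
$\pi^j\in\mathcal V_\omega$ with
\begin{equation}
 \int_{\Ystar}A(e_j+D\pi^j)\cdot D\zeta\dd y=0\qquad\forall\,\zeta\in\mathcal V_\omega.
 \label{eq:cell}
\end{equation}
Define $\mathscr C\in L^2_\#(Y)^{N\times N}$, the fluxes $Z^j\in L^2_\#(Y)^N$
and the effective matrix by
\begin{equation}
 \mathscr Ce_j=\chi_{\Ystar}A^{1/2}(e_j+D\pi^j),\qquad
 Z^j=A^{1/2}\mathscr Ce_j,\qquad\Ahom e_j=\int_YZ^j\dd y.
 \label{eq:matrices}
\end{equation}

\begin{lemma}\label{lem:cell}
We have $\Ahom=\int_Y\mathscr C^{\mathsf T}\mathscr C\dd y$, and this matrix is
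positive definite. For $\Phi\in C_c^\infty(\Om)^N$ and $z\in V_\eps$,
\begin{equation}
 \int_\Om\mathscr C^\eps\Phi\cdot\nabla_\eps z\dd x
 =-\sum_{j=1}^N\int_\Om P_\eps z\;Z^j(x/\eps)\cdot D\Phi_j\dd x.
 \label{eq:parts}
\end{equation}
\end{lemma}

\begin{proof}
The formula for $\Ahom$ follows from \eqref{eq:cell} with $\zeta=\pi^i$. If
$\Ahom\xi\cdot\xi=0$, then $\mathscr C\xi=0$, so $\pi=\sum_j\xi_j\pi^j$ has
gradient $-\xi$ on $\Ystar$. For small $\delta>0$, the tube
$\Gamma_i=\{y\in Y:y_l<\delta\text{ for all }l\neq i\}$ lies in $\Ystar$. We have
$\int_{\Gamma_i}D_i\zeta=0$ for every smooth periodic $\zeta$, hence for
$\zeta=\pi$. Thus $\xi_i=0$ for each $i$.

For $\psi\in C_c^\infty(\R^N)$, the function
$\zeta(y)=\sum_{k\in\mathbb Z^N}\psi(\eps(k+y))$ is smooth and periodic. By
\eqref{eq:cell}, applied to $\zeta$ minus its mean over $\Ystar$,
\[
 \int_{\R^N}Z^j(x/\eps)\cdot D\psi\dd x=\eps^{N-1}\int_YZ^j\cdot D\zeta\dd y=0.
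\]
Take $\psi=\Phi_jz$ with $z\in C^\infty(\R^N)$, and sum over $j$. As
$Z^j(x/\eps)$ vanishes in the holes, we get
\[
 \int_\Om\mathscr C^\eps\Phi\cdot\nabla_\eps z
 =-\sum_j\int_{\Omeps}z\,Z^j(x/\eps)\cdot D\Phi_j.
\]
Both sides are continuous for $\|z\|_{L^2(\Omeps)}+\|z\|_\eps$, so the identity
extends to $V_\eps$. It is \eqref{eq:parts}.
\end{proof}

Let $V_0$ be $H^1_0(\Om)$ with the norm
$\|z\|_0^2=\int_\Om\Ahom Dz\cdot Dz$, and put
$\mathcal A_0z=-\Div(\Ahom Dz)+\hhom(z)\in V_0'$.
Proposition~\ref{prop:evolution}, with $V=V_0$ and
$H=L^2(\Om,\overline b\,dx)$, gives the unique solution $u_0\in W$ of
\eqref{eq:hom}, and $u_0\in C([0,T];L^2(\Om))$. This completes the proof of the
solvability assertions of Theorem~\ref{thm:A}.

\subsection{Limits of test functions}

The next lemma recovers the integrability lost in \eqref{eq:holder}. It plays
the role of \cite[Theorem~4.7]{DKT}, where weighted gradients are also tested
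against solenoidal periodic fields. Here the $N$ fields $Z^j$ suffice.

\begin{lemma}\label{lem:limit}
Let $\eps\to0$ along a sequence, and let $z_\eps\in V_\eps$ with
$\|z_\eps\|_\eps\leq1$. Along a subsequence, $P_\eps z_\eps\to z$ in $L^2(\Om)$,
where $z\in V_0$ and $\|z\|_0\leq1$, and
\begin{equation}
 \int_\Om\mathscr C^\eps\Phi\cdot\nabla_\eps z_\eps\to\int_\Om\Ahom\Phi\cdot Dz
 \qquad\forall\,\Phi\in C_c^\infty(\Om)^N.
 \label{eq:flux-limit}
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:bounds}, a subsequence of $P_\eps z_\eps$ converges to some $z$
weakly in $W^{1,q}_0(\Om)$ and strongly in $L^2(\Om)$. By \eqref{eq:mean},
$Z^j(x/\eps)\weakto\Ahom e_j$ in $L^2(\Om)^N$. So the right side of
\eqref{eq:parts} tends to $-\int_\Om z\Div(\Ahom\Phi)$, which proves
\eqref{eq:flux-limit}. Cauchy--Schwarz and \eqref{eq:mean} with $p=1$ now give
\[
 \Bigl|\int_\Om\Ahom\Phi\cdot Dz\Bigr|
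 \leq\lim_{\eps\to0}\|\mathscr C^\eps\Phi\|_{L^2(\Om)}
 =\Bigl(\int_\Om\Ahom\Phi\cdot\Phi\Bigr)^{1/2}.
\]
Since $\Phi$ is arbitrary, $Dz\in L^2(\Om)^N$ and $\|z\|_0\leq1$. The trace of
$z$ is zero, so $z\in H^1_0(\Om)$.
\end{proof}

\subsection{The residual of the first-order expansion}

Let $\phi\in C_c^\infty(\Om)$, and take $\eps$ so small that the support of
$\phi$ misses $\Sigma_\eps$. Set
\[
 R_\eps\phi=\phi+\eps\sum_{j=1}^N\pi^j(x/\eps)D_j\phi\qquad\text{on }\Omeps.
\]
Approximating $\pi^j$ by smooth periodic functions shows that
$R_\eps\phi\in V_\eps$. With $C_\phi=C\|\phi\|_{C^2(\overline\Om)}$, we have
\begin{equation}
 \|\nabla_\eps R_\eps\phi-\mathscr C^\eps D\phi\|_{L^2(\Om)}\leq C_\phi\eps,\qquad
 \|R_\eps\phi\|_\eps\leq C_\phi,\qquad
 \|P_\eps R_\eps\phi-\phi\|_{L^2(\Om)}\leq C_\phi\eps.
 \label{eq:expansion}
\end{equation}
The first bound is the product rule together with $\pi^j\in L^2(\Ystar)$, and it
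implies the second. The third follows from \eqref{eq:oscillation} and the
pointwise bound $|M_\eps R_\eps\phi-\phi|\leq C_\phi\eps$.

\begin{proposition}\label{prop:consistency}
For $\phi,\psi\in C_c^\infty(\Om)$ and $g\in L^2(\Om)$,
\[
 \limsup_{\eps\to0}
 \|\mathcal B_\eps R_\eps\psi+\mathcal A_\eps R_\eps\phi-\chi_\eps g\|_{V_\eps'}
 \leq\|\overline b\psi+\mathcal A_0\phi-\theta g\|_{V_0'}.
\]
\end{proposition}

\begin{proof}
Take a sequence $\eps\to0$ realizing the upper limit. Choose $z_\eps$ in the
unit ball of $V_\eps$ at which the dual norm is attained, and pass to the
subsequence of Lemma~\ref{lem:limit}. Using \eqref{eq:expansion} together with
\eqref{eq:material-mean}, \eqref{eq:flux-limit} and \eqref{eq:surface},
respectively, we obtain
\begin{align*}
 \int_{\Omeps}(b^\eps R_\eps\psi-g)z_\eps&\to\int_\Om(\overline b\psi-\theta g)z,\\
 \int_\Om\nabla_\eps R_\eps\phi\cdot\nabla_\eps z_\eps&\to\int_\Om\Ahom D\phi\cdot Dz,\\
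 \eps\int_{S_\eps}h(x/\eps,R_\eps\phi)z_\eps&\to\int_\Om\hhom(\phi)z.
\end{align*}
The left sides add up to the dual norm in question. The right sides add up to
$\langle\overline b\psi+\mathcal A_0\phi-\theta g,z\rangle$, and $\|z\|_0\leq1$.
\end{proof}

\section{Convergence of the states, energies and gradients}\label{sec:convergence}

\subsection{The comparison estimate}

Let $\mathscr W$ be the span of the products $\alpha(t)\phi(x)$ with
$\alpha\in C^\infty([0,T])$ and $\phi\in C_c^\infty(\Om)$. Recall that $W$ embeds
continuously into $C([0,T];L^2(\Om))$ and that $C^\infty([0,T];H^1_0(\Om))$ is
dense in $W$ \cite[Chapter~1, Theorems~2.1 and~3.1]{LionsMagenes}. Since
$\mathscr W$ is dense in $H^1(0,T;H^1_0(\Om))$, it is dense in $W$.

For $v\in\mathscr W$ and small $\eps$, put $v_\eps(t)=R_\eps v(t)$. Then
$v_\eps\in C^\infty([0,T];V_\eps)$ and $v_\eps'=R_\eps v'$, and the bounds
\eqref{eq:expansion} for $v(t)$ and $v'(t)$ are uniform in $t$.

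\begin{proposition}\label{prop:comparison}
There is a constant $C$ such that, for every $v\in\mathscr W$,
\begin{equation}
 \limsup_{\eps\to0}\Bigl(\sup_{0\leq t\leq T}|U_\eps(t)-v_\eps(t)|_\eps
 +\|u_\eps-v_\eps\|_{L^2(0,T;V_\eps)}\Bigr)\leq C\|u_0-v\|_W.
 \label{eq:comparison}
\end{equation}
\end{proposition}

\begin{proof}
The function $v_\eps$ solves \eqref{eq:abstract} with initial value $v_\eps(0)$
and source $\chi_\eps f+r_\eps$, where
\[
 r_\eps=\mathcal B_\eps R_\eps v'+\mathcal A_\eps R_\eps v-\chi_\eps f.
\]
By \eqref{eq:stability}, it is enough to estimate $|\uin-v_\eps(0)|_\eps$ and
$\|r_\eps\|_{L^2(0,T;V_\eps')}$. By \eqref{eq:expansion} and
\eqref{eq:material-mean},
\[
 |\uin-v_\eps(0)|_\eps^2\to\overline b\,\|u_0(0)-v(0)\|_{L^2(\Om)}^2
 \leq C\|u_0-v\|_W^2.
\]
By \eqref{eq:bounds} and \eqref{eq:expansion},
$\|r_\eps(t)\|_{V_\eps'}\leq C_v+C\|f(t)\|_{L^2(\Om)}$, which is square
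integrable in $t$. We may thus apply Proposition~\ref{prop:consistency} at
almost every time and integrate by the reverse Fatou lemma. Substituting
$\theta f=\overline bu_0'+\mathcal A_0u_0$, we get
\[
 \limsup_{\eps\to0}\int_0^T\|r_\eps\|_{V_\eps'}^2
 \leq\int_0^T\|\overline b(v-u_0)'+\mathcal A_0v-\mathcal A_0u_0\|_{V_0'}^2
 \leq C\|u_0-v\|_W^2,
\]
because $\mathcal A_0$ is Lipschitz.
\end{proof}

\subsection{Conclusion of the proof}

In each use of \eqref{eq:comparison} below, we first let $\eps\to0$ and then
let $v\in\mathscr W$ tend to $u_0$ in $W$.

\begin{proof}[Proof of Theorem~\ref{thm:A}, \textup{(i)--(iii)}]
\emph{The states.} By \eqref{eq:bounds} and \eqref{eq:expansion},
\begin{align*}
 \|P_\eps u_\eps-u_0\|_{L^2(Q)}
 &\leq C\|u_\eps-v_\eps\|_{L^2(0,T;V_\eps)}+C_v\eps+\|v-u_0\|_{L^2(Q)},\\
 |U_\eps(t)-u_0(t)|_\eps
 &\leq|U_\eps(t)-v_\eps(t)|_\eps+C_v\eps+C\|v-u_0\|_{C([0,T];L^2(\Om))}.
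\end{align*}
So \eqref{eq:comparison} proves (i).

\emph{Stored energy and surface dissipation.} The functions
$t\mapsto|u_0(t)|_\eps$ are equicontinuous, because
$u_0\in C([0,T];L^2(\Om))$. By \eqref{eq:material-mean} they converge pointwise,
hence uniformly, to $\overline b^{1/2}\|u_0(t)\|_{L^2(\Om)}$. With (i), this
gives \eqref{eq:stored}. Also by (i),
$\chi_{\Om\setminus\Sigma_\eps}\hhom(P_\eps u_\eps)P_\eps u_\eps\to\hhom(u_0)u_0$
in $L^1(Q)$. Hence \eqref{eq:surface-dissipated} follows from
\eqref{eq:surface} with $z=\tilde z=u_\eps(t)$ and from \eqref{eq:apriori}.

\emph{The gradients.} Let $\mathscr F$ be the span of the fields
$\phi(x,t)a(y)$ with $\phi\in C(\overline Q)$ and $a\in L^2_\#(Y)^N$. For
$\Psi\in\mathscr F$, write $\Psi^\eps(x,t)=\Psi(x,t,x/\eps)$. We claim that
\begin{equation}
 \|g_\eps(t)-\Psi^\eps(t)\|_{L^2(\Om)}\to\|G(t)-\Psi(t)\|_{L^2(\Om\times Y)}
 \qquad\text{in }L^2(0,T).
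 \label{eq:gradient-claim}
\end{equation}
Suppose first that $g_\eps$ and $G$ are replaced by $\mathscr C^\eps Dv$ and
$\mathscr CDv$, with $v\in\mathscr W$. Since $\mathscr CDv-\Psi\in\mathscr F$,
the convergence then holds for every $t$, and boundedly, by \eqref{eq:mean}
with $p=1$. It therefore holds in $L^2(0,T)$. The errors made in this
replacement are at most
\[
 \|g_\eps-\mathscr C^\eps Dv\|_{L^2(Q)}\leq\|u_\eps-v_\eps\|_{L^2(0,T;V_\eps)}+C_v\eps
 \quad\text{and}\quad
 \|G-\mathscr CDv\|_{L^2(Q\times Y)}=\|u_0-v\|_{L^2(0,T;V_0)}.
\]
So \eqref{eq:comparison} proves the claim.

For $\Psi=0$, the squares in \eqref{eq:gradient-claim} converge in $L^1(0,T)$,
so their primitives converge uniformly. This is \eqref{eq:dissipated}, and it
includes $\|g_\eps\|_{L^2(Q)}\to\|G\|_{L^2(Q\times Y)}$. Expanding the square in
\eqref{eq:gradient-claim} now gives
\begin{equation}
 \int_Qg_\eps\cdot\Psi^\eps\to\int_Q\int_YG\cdot\Psi\qquad\forall\,\Psi\in\mathscr F.
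 \label{eq:two-scale}
\end{equation}
By uniform approximation, \eqref{eq:two-scale} extends to all continuous fields
on $\overline Q\times\R^N$ that are periodic in $y$. Together with the
convergence of the norms, this is strong two-scale convergence \cite{Allaire}.

Finally, $\Psi=\mathscr CDv_\ell$ gives
$\|g_\eps-\mathscr C^\eps Dv_\ell\|_{L^2(Q)}\to\|u_0-v_\ell\|_{L^2(0,T;V_0)}$,
which proves \eqref{eq:corrector}. Choose $\eps_\ell\downarrow0$ so that this
norm is within $1/\ell$ of its limit for $\eps<\eps_\ell$, and take
$\ell(\eps)=\ell$ on $[\eps_{\ell+1},\eps_\ell)$.
\end{proof}

\begin{remark}
The auxiliary limits in \cite[Theorem~5.3]{DKT} follow as well.
\begin{enumerate}
\item Replace $\Psi$ by $A^{1/2}\Psi$ in \eqref{eq:two-scale}. The fluxes
$\chi_\eps A^\eps Du_\eps$ then converge two-scale to $A^{1/2}G$, and hence
weakly in $L^2(Q)^N$ to $\Ahom Du_0$.
\item By \eqref{eq:material-mean},
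$\chi_\eps b^\eps u_0(t)\to\overline bu_0(t)$ in $H^{-1}(\Om)$, uniformly in $t$
by equicontinuity. With (i), the masses $\chi_\eps b^\eps U_\eps$ converge to
$\overline bu_0$ in $C([0,T];H^{-1}(\Om))$.
\item Let $\varphi\in L^2(0,T;H^1(\Om))$. Estimate \eqref{eq:oscillation} does
not use the boundary condition, and $M_\eps\varphi\to\varphi$ in $L^2(Q)$.
Passing to cell averages as in Lemma~\ref{lem:cells} gives
$\eps\int_0^T\int_{S_\eps}h(x/\eps,u_\eps)\varphi\to\int_Q\hhom(u_0)\varphi$.
\end{enumerate}
\end{remark}

\begin{remark}
We used $\overline b>0$ only to give $u_0$ a time derivative. If
$\overline b=0$, Proposition~\ref{prop:evolution} with $H=\{0\}$ yields a unique
$u_0\in L^2(0,T;V_0)$ with $\mathcal A_0u_0=\theta f$. The proof of
Proposition~\ref{prop:comparison} then gives \eqref{eq:comparison} with
$\|u_0-v\|_{L^2(0,T;V_0)}$ on the right. Consequently $P_\eps u_\eps\to u_0$ in
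$L^2(Q)$, and \eqref{eq:dissipated}, \eqref{eq:surface-dissipated} and (iii)
remain true. The detection argument of \cite{DKT} does not cover this case; see
Remark~4.2 there.
\end{remark}

\end{document}
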